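\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\title{\it Small points and unlikely intersections in semi-abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\QQ}{{\mathbb Q}^{alg}}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1}: {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof}. - }

\begin{document}

\maketitle

\noindent
{\it Abstract}.\,- We consider a one-parameter family $G$ of multiplicative extensions of abelian varieties, where the abelian part is an elliptic scheme or has no isotrivial factor. Let $\Gamma$ be a finitely generated group of sections containing the Ribet sections. We show that if a section comes arbitrarily close to the divisible hull of $\Gamma$, for the canonical heights of the fibers, then one of its multiples lies, modulo $\Gamma$, in the torus or in an abelian subscheme of $G$. This extends a theorem of Bertrand and Schmidt to moving abelian parts and to small points. We prove a similar statement for curves in any mixed Shimura variety. In any dimension, we reduce the relative Bogomolov conjecture for mixed Shimura varieties to the case of abelian schemes, and so prove it when the abelian part is a product of elliptic schemes.

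\tableofcontents

\section{Introduction}

\subsection{Statement of the results and plan of the proofs}

Let $X/\QQ$ be a smooth irreducible curve, let $A/X$ be an abelian scheme, and let $G=G_q$ be the extension of $A$ by $\G_m$ attached to a section $q\in\hat A(X)$. Passing to a finite cover, we assume that all homomorphisms $\hat A\to A$ of the geometric generic fibers are defined over $X$. Besides its torsion sections, $G$ carries Ribet sections, and each fiber $G_\xi$ has a canonical height $\hat h$ (see \S 1.2).

Bertrand and Schmidt \cite{BS} studied the case where $A$ is a constant CM elliptic curve and $q$ is not constant. They proved that if a section takes infinitely many Ribet values, then a multiple of it differs from a Ribet section by a section of $\G_m$. Here the abelian part may move and have any dimension, further sections may be added to the Ribet sections, and the values need only be close.

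For a finitely generated subgroup $\Gamma$ of $G(X)$, let $\Gamma_\xi\subset G_\xi(\QQ)$ be the divisible hull of the group of its values at $\xi$. For $s\in G(X)$ and $\epsilon\geq0$, put
$$\mathbf\Xi_\epsilon=\{\xi\in X(\QQ),\ \hat h(s(\xi)-y)\leq\epsilon\ \hbox{ for some } y\in\Gamma_\xi\}.$$

\stat{Theorem 1}{assume that $A$ is an elliptic scheme, or has no non-zero isotrivial factor, and that $\Gamma$ contains the basic Ribet sections. If $\mathbf\Xi_\epsilon$ is infinite for every $\epsilon>0$, there exist $n\geq1$ and $\gamma\in\Gamma$ such that $ns-\gamma$ lies in $\G_m$, or in an abelian subvariety of the geometric generic fiber of $G$.

When $A$ is an elliptic scheme, this remains true if all the Ribet points of $G_\xi$ are adjoined to the group $\Gamma_\xi$.}

If $A$ is simple and $q$ is not torsion, $G$ has no non-zero abelian subvariety, and we get the conclusion of \cite{BS}. Neither alternative can be omitted, since a non constant section of $\G_m$, or of an elliptic subscheme, has infinitely many torsion values. The statement becomes false for the square of a constant elliptic curve (\S 4.3).

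\medskip
Let now $S$ be a connected mixed Shimura variety. At a suitable level, $S$ is a torsor, under a torus $T$ with character lattice $\Lambda$, over an abelian scheme $A\to S_0$ with $S_0$ pure. Each $\chi\in\Lambda$ defines a line bundle $L_\chi$ on $A$ and a relative height $\hat h_\chi$ on $S(\QQ)$. By a {\it relation} we mean a pair $(B,\Lambda')$, where $B$ is an abelian subscheme of $A$ and $\Lambda'$ is a subgroup of $\Lambda$ such that $L_{\chi|B}$ is torsion for all $\chi\in\Lambda'$. Its codimension is ${\rm codim}\,B+{\rm rk}\,\Lambda'$. For $x\in S(\QQ)$ above $a\in A_b$, we put
$$d_{B,\Lambda'}(x)=\min_{y\in B_b(\QQ)}\hat h(a-y)+\sup_{0\neq\chi\in\Lambda'}\hat h_\chi(x)/|\chi|,$$
where $|\cdot|$ is a fixed norm, and the second term is $0$ if $\Lambda'=0$. The zero set of this function is a union of special subvarieties of that codimension which dominate $S_0$. Every special subvariety dominating $S_0$ occurs in this way.

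We call a subvariety {\it Hodge generic} if it lies in no proper special subvariety.

\stat{Theorem 2}{let $x:X\to S$ be a morphism over $\QQ$ with Hodge generic image. There exists $\epsilon>0$ such that only finitely many $\xi\in X(\QQ)$ satisfy $d_{B,\Lambda'}(x(\xi))\leq\epsilon$ for some relation of codimension $\geq2$ with $\Lambda'\neq0$.}

The relations left out, those with $\Lambda'=0$, involve only the abelian scheme $A$. For points of small height, we obtain a similar reduction in all dimensions. Put $r(S)=\dim S-\dim S_0$, and $\hat h(x)=\hat h(a)+\sum_i\hat h_{\chi_i}(x)$ for a basis $(\chi_i)$ of $\Lambda$. Say that a pair $(S,W)$ {\it violates the relative Bogomolov conjecture} if $W/\QQ$ is an irreducible Hodge generic subvariety of $S$, if $\dim W<r(S)$, and if the points with $\hat h\leq\epsilon$ are Zariski dense in $W$ for every $\epsilon>0$.

\stat{Theorem 3}{if $(S,W)$ violates the relative Bogomolov conjecture, then so does $(S',\overline{\pi(W)})$ for some quotient $\pi:S\to S'$ whose torus is trivial.}

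K\"uhne \cite{K2} proved the conjecture for fibered products of elliptic schemes. Hence:

\stat{Corollary}{the relative Bogomolov conjecture holds for the subvarieties of $S$, of any dimension, when $A$ is isogenous to a product of elliptic schemes. This applies to the Poincar\'e bi-extension over a modular curve and to its fibered powers.}

Theorem 2 is proved in two steps. For points of bounded height (\S 2), the abelian relation spreads the Galois orbits according to a smooth measure, while the toric relation confines them near a real curve. In \S 3 we show that the height is bounded. The main case there is that of one elliptic and one toric relation on a curve with constant coordinates. Theorem 1 follows in \S 4, and Theorem 3 is proved in \S 5.

\subsection{Ribet sections, torsors and heights}

Let $\cal P$ be the Poincar\'e bundle on $A\times\hat A$. For $\varphi\in Hom(\hat A,A)$ and $\delta=\varphi-\hat\varphi$, the bundle $(\delta,id)^*{\cal P}$ has a unique rigidified trivialization. Its value at $q$ is a section $s_\delta$ of $G_q$ above $\delta q$, called a {\it basic Ribet section}. Over a point, the divisible hull of these sections is the group of {\it Ribet points} (cf. \cite{BS}, \S 1.2).

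A symmetric rigidified line bundle $L$ on an abelian variety has a canonical metric at each place $v$, for which $[2]^*L\simeq L^4$ is an isometry. These metrics are compatible with tensor products and homomorphisms, so rigidified trivializations have norm 1. For a non-zero algebraic vector $y$ of $L$, put $\lambda_v(y)=-\log\|y\|_v$. The {\it relative height} of $y$ is the sum of the $|\lambda_v(y)|$ over the places of a field of definition, with the usual weights $n_v$.

On $G_\xi$, each $\lambda_v$ is a homomorphism which vanishes on the Ribet points (cf. \cite{Be}). The height $\hat h$ is the sum of the relative height and of the N\'eron-Tate height of the projection to $A_\xi$.

A point $x$ of $S$ gives a non-zero vector $x_\chi$ in each of the symmetric rigidified bundles $L_\chi$. We write $\lambda_{\chi,v}(x)=\lambda_v(x_\chi)$, extend this linearly to $\chi\in\Lambda_\R$, and denote by $\hat h_\chi(x)$ the corresponding relative height. It is a semi-norm in $\chi$. At the place given by $\QQ\subset\C$, we simply write $\lambda_\chi$.

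\medskip
Our statements do not depend on the level, which we raise freely. We take the group of $S$ to be its generic Mumford-Tate group. We will use the following facts; for the first three, see \cite{P1}, \cite{P2}, \cite{G1}.

\smallskip\noindent
(F1) $S$ is uniformized by a domain ${\cal D}=U(\C)\times V(\R)\times{\cal D}_0$, where $U$ and $V$ are the parts of weights $-2$ and $-1$. The Betti coordinates $(u,w,\tau)$ are real analytic and semi-algebraic. The sets $\{w={\rm const}\}$ are complex submanifolds on which $(u,\tau)$ are holomorphic coordinates. Up to a constant factor, $\lambda_\chi={\rm Im}\,\chi(u)$. The curvature forms of the canonical metrics have constant coefficients in $dw$. The map $(u,w,\tau)\mapsto(N^2u,Nw,\tau)$ induces an endomorphism $[N]$ of $S$.

\smallskip\noindent
(F2) Normal subgroups define countably many quotients $S\to S'$. Each is given by linear maps on $u$ and $w$, and by a quotient map on ${\cal D}_0$. A weakly special subvariety through a Hodge generic point is a component of a fiber of a quotient.

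\smallskip\noindent
(F3) Let $Z_0\subset S_0$ be special. Over a finite cover of $Z_0$, the special subvarieties with image $Z_0$ are the components of the sets $[N]^{-1}\{a\in B,\ x_\chi=1\ {\rm for}\ \chi\in\Lambda'\}$. Here $(B,\Lambda')$ is a relation over this cover, the $L_{\chi|B}$ are trivial, and $1$ is the rigidified trivialization.

\smallskip\noindent
(F4) (Ax-Schanuel, \cite{Ch}, \cite{GK}.) Let $\tilde Y\subset\cal D$ be an irreducible, locally closed, complex analytic set. Let $Y$ be its image in $S$, and let $F$ be the smallest weakly special subvariety containing $Y$. Then
$$\dim\tilde Y^{Zar}+\dim Y^{Zar}\geq\dim F+\dim\tilde Y.$$

\noindent
(F5) Let $\bar S$ be the product over $A$ of the bundles $\mathbb P({\cal O}\oplus L_{\chi_i})$, with boundary $\partial=\bar S\setminus S$. Let $L$ be a sufficiently ample symmetric rigidified bundle on $A/S_0$. Then $M={\cal O}(\partial)\otimes L$ is relatively ample, and $[2]$ extends to $\bar S$ with $[2]^*M\simeq M^4$. The canonical Green function of $\partial$ is $\sum_i|\lambda_{\chi_i,v}|$, so the canonical height of $M$ is $\hat h$, formed with $L$. By \cite{CS}, Theorem 3.1, $\hat h\ll1+h$ for any height $h$ attached to a projective embedding of $S$.

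\subsection{The context}

(i) Theorems 1 and 2 of \cite{BS} concern the set $\mathbf\Xi_0$, for the group of Ribet sections over a constant CM elliptic curve. The torsion values of sections of semi-abelian surfaces had been treated in \cite{BMPZ}. Both proofs count rational points in an $o$-minimal structure. We use equidistribution instead.

\medskip
(ii) Exact intersections are the subject of Pink's conjecture \cite{P3}. For curves, see \cite{M1} for tori, \cite{HP} for abelian varieties, \cite{BKS} for semi-abelian varieties, and \cite{BC} for flat subgroup schemes of abelian schemes. Dill and Ottolini \cite{DO} report that a proof of the whole conjecture has been announced by Alp\"oge and a collaborator, and that another has been released by OpenAI. We have not seen these proofs and do not use them. We claim no priority for the case $\epsilon=0$ of our results. Pink's conjecture makes no assertion on points of small positive height, and in Remark 1 of \S 4.3, $\mathbf\Xi_0$ is empty while all the other $\mathbf\Xi_\epsilon$ are infinite.

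\medskip
(iii) On a fixed group, statements of our type go back to Poonen \cite{Po}; see also \cite{K1}. For moving elliptic curves, they are due to DeMarco and Mavraki \cite{DM} and to K\"uhne \cite{K2}. In particular, \cite{DM} treats the relations with $\Lambda'=0$ when $A$ pulls back to a power of a non isotrivial elliptic scheme over $X$. In that case Theorem 2 extends to all relations of codimension $\geq2$.

For a general $A$, the relations with $\Lambda'=0$ contain Zhang's conjecture \cite{Z} on sections of simple abelian schemes. {\it We do not prove that conjecture}, nor Theorem 2 in higher dimension.

\medskip
(iv) We use the variational principle of Szpiro, Ullmo and Zhang \cite{SUZ}, in the forms given in \cite{Y} and \cite{YZ}. The idea of applying it to a limit of relations, with real coefficients, comes from \cite{DM}. In \S 5, we follow Gao \cite{G2} in deducing non-degeneracy from Ax-Schanuel, and K\"uhne \cite{K1}, \cite{K2} in comparing the measures attached to several quotients.

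\section{Points of bounded height}

\subsection{The constant part}

In this section and the next one, $x:X\to S$ is as in Theorem 2. We pull $A$ and the $L_\chi$ back to $X$, and write $a\in A(X)$ for the projection of $x$.

We may shrink $X$, pass to a finite cover, replace $x$ by $[N]x$, and change $A$ by an isogeny or change its polarization. This alters $d_{B,\Lambda'}$ by bounded factors. Replacing $L_\chi$ and $x_\chi$ by their squares, we may assume that $L_\chi$ is determined by its hermitian form $H_\chi$, which we read on the Lie algebra of a fixed complex fiber. By Poincar\'e reducibility, we may also assume that
$$A=A^{var}\times A'\times A'',\qquad a=(a^{var},a',a'').$$
Here $A^{var}$ has no isotrivial factor, $A'$, $A''$ and $a''$ are constant, and $a'(X)$ lies in no translate of a proper abelian subvariety of $A'$. By (F3), Hodge genericity gives:

\smallskip\noindent
$(*)$ {\it $\varphi a$ is not torsion for any non-zero homomorphism $\varphi$; and if $\chi\neq0$ and $H_\chi=0$, the function $x_\chi$ is not a constant root of unity.}

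\smallskip
Let $\Lambda_0$ be the group of those $\chi$ such that $L_\chi$ comes from $A''$ and $x_\chi$ is a constant section of $a''^*L_\chi$. Let $\Lambda_{00}\subset\Lambda_0$ be the subgroup defined by $H_\chi=0$.

Let $\bar X$ be the smooth completion of $X$, and put $\Sigma=\bar X\setminus X$, which we take non-empty. Let $h\geq1$ be a height on $\bar X$ attached to a divisor of degree 1. We fix a number field $k\subset\C$ over which all these data, the points of $\Sigma$, and the homomorphisms used below are defined. We write $|y|=\hat h(y)^{1/2}$ for a point of an abelian variety, and $|y|$ for the Weil height of a point of a torus.

\stat{Lemma 1}{{\rm (a)} Let $A^*/X$ be a polarized abelian scheme. As $h(\xi)\to\infty$, the quadratic forms $\varphi\mapsto|\varphi a(\xi)|^2/h(\xi)$ on $Hom(A,A^*)_\R$ converge to the geometric height $\hat h_{geo}(\varphi a)$. This limit vanishes if and only if $\varphi$ factors through $A''$. In that case $|\varphi a(\xi)|$ is independent of $\xi$, and is $\gg|\varphi|$.

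{\rm (b)} For $\chi\in\Lambda_{0,\R}$ and each place $v$ of $k$, the function $\lambda_{\chi,v}$ is constant on $X$. It is zero outside a fixed finite set of places. On $\Lambda_{00,\R}$, we have $\hat h_\chi\gg|\chi|$.}

\pf The limit formula is Silverman's \cite{S1}. The geometric height is positive definite on $A^*(X)_\R$ modulo the constant sections, and the N\'eron-Tate height is positive definite on real spans of algebraic points \cite{L}. With $(*)$, this gives (a). The first claims of (b) are clear. The last one follows from $(*)$ and Dirichlet's unit theorem. \qed

\medskip
From now on, $(\xi_n)$ is a sequence of distinct points of $X(\QQ)$, from which we extract subsequences freely. We put $h_n=h(\xi_n)$. We denote by $\mu_n$ the uniform probability measure on the conjugates of $\xi_n$ over $k$ in $X(\C)$. Implied constants do not depend on $n$.

\subsection{Level sets}

\stat{Lemma 2}{if $\chi\in\Lambda_\R$ is not in $\Lambda_{0,\R}$, the real analytic function $\lambda_\chi$ is not constant on $X(\C)$. Its level sets therefore have Lebesgue measure zero.}

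\pf Assume that $\lambda_\chi$ is constant. Lift a small disk of $X(\C)$ to $\tilde Y\subset\cal D$. By (F2), the smallest weakly special subvariety containing $x(X)$ lifts to a fiber $\tilde F\supset\tilde Y$ of a quotient map ${\cal D}\to{\cal D}'$. By (F4), $\tilde Y$ and $\tilde F$ have the same Zariski closure.

If a real polynomial $R(z,\bar z)$ vanishes on $\tilde Y$, then $R(z,\bar z')$ vanishes for all $z,z'\in\tilde Y$, as one sees on its power series. So it vanishes for all $z,z'\in\tilde F$. Hence any semi-algebraic subset of $\tilde F$ containing $\tilde Y$ has non-empty interior in $\tilde F$.

It follows that ${\rm Im}\,\chi(u)$ is constant on an open subset of $\tilde F$, hence on $\tilde F$. Since $\tilde F$ is stable under the complex points of the kernel of $U\to U'$, the form $\chi$ vanishes on this kernel. So $\chi$ is a real combination of characters of the torus of $S'$. These lie in $\Lambda_0$, because $X\to S'$ is constant. \qed

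\subsection{Equidistribution}

\stat{Lemma 3}{assume that $(h_n)$ is bounded. Let $\bar N_j$ be nef adelic $\Q$-line bundles on $\bar X$ such that $\deg N_j\to\Delta>0$ and $\lim_j\limsup_nh_{\bar N_j}(\xi_n)=0$. Assume that their curvatures converge on $X(\C)$ to a distribution $\nu$. Then $\nu/\Delta$ is a probability measure on $X(\C)$, and $\mu_n\to\nu/\Delta$.}

\pf Let $f$ be smooth with compact support in $X(\C)$. Write the trivial bundle with Green function $f$ at our complex place $v$ as a difference $\bar P-\bar Q$ of nef bundles. Let $\bar N$ be nef of positive degree, and let $\eta>0$ be rational. By Yuan's inequality (\cite{Y}, Theorem 2.2), the arithmetic $\chi$-volume of $\bar N+\eta\bar P-\eta\bar Q$ is at least $(\bar N+\eta\bar P)^2-2\eta(\bar N+\eta\bar P)\bar Q$. Since $\bar N^2\geq0$, Minkowski's theorem gives, as in \cite{Y}, \S 3:
$$\liminf_n\Big(h_{\bar N}(\xi_n)+\eta\,n_v\int f\,d\mu_n\Big)\geq\frac{\eta\,n_v\int f\,c_1(\bar N)-C\eta^2}{\deg N},$$
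where $C$ depends only on $\bar P$ and $\bar Q$. Take $\bar N=\bar N_j$ and let $j\to\infty$. Then divide by $\eta$ and let $\eta\to0$. Doing the same with $-f$, we get $\int f\,d\mu_n\to\int f\,\nu/\Delta$. No mass escapes to $\Sigma$, since the means of a non-negative Weil function of $\Sigma$ are $\ll h_n$. \qed

\stat{Proposition 1}{assume that $(h_n)$ is bounded, and that $|\varphi a(\xi_n)|\to0$ for some non-zero $\varphi\in Hom(A,A^*)_\R$. Then $\mu_n$ converges to a probability measure with smooth density on $X(\C)$. If moreover $\hat h_\chi(\xi_n)\to0$ for some $\chi\in\Lambda_\R$, then $\chi\in\Lambda_{0,\R}$.}

\pf By Lemma 1, $\Delta=\hat h_{geo}(\varphi a)$ is positive. Shrinking $X$ and scaling the polarization, we may assume that its symmetric bundle embeds $A^*$ in $\mathbb P^m\times X$. Choose $\varphi_j\in Hom(A,A^*)$ with $\varphi_j/j\to\varphi$. Let $\bar N_j$ be $j^{-2}$ times the pull-back of ${\cal O}(1)$, with its standard metrics, by $\varphi_ja:\bar X\to\mathbb P^m$.

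By the Silverman-Tate estimate \cite{S1}, and its analogue over the function field of $X$,
$$h_{\bar N_j}(\xi)=j^{-2}\big(|\varphi_ja(\xi)|^2+O(h(\xi))\big),\qquad\deg N_j=j^{-2}\big(\hat h_{geo}(\varphi_ja)+O(1)\big).$$
Above a compact subset of $X(\C)$, the standard and canonical metrics differ by a bounded factor. So the curvatures of the $\bar N_j$ converge to the smooth form $(\varphi a)^*\omega$, where $\omega$ is the curvature of the canonical metric. Lemma 3 gives the first claim.

If $\hat h_\chi(\xi_n)\to0$, then $\int|\lambda_\chi|\,d\mu_n\to0$. The limit measure is then carried by $\{\lambda_\chi=0\}$, and Lemma 2 applies. \qed

\subsection{Theorem 2 for points of bounded height}

Assume that Theorem 2 fails. We get distinct points $\xi_n$ and relations $(B_n,\Lambda_n)$ with $d_{B_n,\Lambda_n}(x(\xi_n))\to0$. We may suppose that one of the following holds for all $n$.

\smallskip
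(I) $B_n\neq A$, of fixed codimension. We choose $\chi_n\in\Lambda_{n,\R}$ of norm 1. We let $e_n\in End(A)_\Q$ be the orthogonal projector with kernel $B_n$. Then $|e_na(\xi_n)|\to0$ and $\hat h_{\chi_n}(\xi_n)\to0$. We may assume that $\chi_n\to\chi$, and that $e_n$ tends to a non-zero projector $e\in End(A)_\R$.

\smallskip
(II) $B_n=A$ and ${\rm rk}\,\Lambda_n=2$. Then $\Lambda_n$ lies in $\Lambda^{t}=\{\chi\in\Lambda,\ H_\chi=0\}$. We may assume that the planes $\Lambda_{n,\R}$ tend to a plane $\Pi\subset\Lambda^{t}_\R$.

\smallskip\noindent
In \S 3 we prove:

\stat{Proposition 2}{in both cases, the sequence $(h_n)$ is bounded.}

We take this for granted here, and reach a contradiction. By (F5), we can pass to the limit in the relations.

\medskip
In Case (I), we get $|ea(\xi_n)|\to0$ and $\hat h_\chi(\xi_n)\to0$. By Proposition 1, $\chi\in\Lambda_{0,\R}$, so $H_\chi$ comes from $Lie\,A''$. As $H_{\chi_n}$ vanishes on $\ker e_n$, the form $H_\chi$ vanishes on $\ker e$.

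Now $\ker e$ maps onto $Lie\,A''$. Indeed, let $\psi\in End(A)_\R$ be the orthogonal projector with kernel $\ker e+Lie(A^{var}\times A')$. It factors through $A''$, and $\psi=\psi e$ gives $|\psi a(\xi_n)|\to0$. So $\psi=0$ by Lemma 1(a). Therefore $H_\chi=0$ and $\chi\in\Lambda_{00,\R}$. This contradicts Lemma 1(b).

\medskip
In Case (II), we get $\hat h_\chi(\xi_n)\to0$ for all $\chi\in\Pi$, so $\Pi\cap\Lambda_{00,\R}=0$. For $0\neq\chi\in\Pi$, the real divisor of $x_\chi$ on $\bar X$ is thus non-zero. Locally, $\lambda_\chi={\rm Re}\,f_\chi$ with $f_\chi$ holomorphic and non constant.

Choose $\chi^{(j)}\in\Lambda^{t}$ with $\chi^{(j)}/j\to\chi$. Apply Lemma 3 to $j^{-1}$ times the pull-back by $x_{\chi^{(j)}}$ of the canonically metrized divisor $(0)+(\infty)$ of $\mathbb P^1$. The limit of $\mu_n$ is a multiple of $dd^c|\lambda_\chi|$, that is, of the measure $|df_\chi|$ on the curve ${\rm Re}\,f_\chi=0$.

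This holds for both vectors of a basis $\chi,\chi'$ of $\Pi$. Along some arc, $f_\chi$ and $f_{\chi'}$ are therefore purely imaginary, and $df_{\chi'}=\alpha\,df_\chi$ for a real constant $\alpha$. So $f_{\chi'-\alpha\chi}$ is constant, a contradiction. \qed

\section{The weakly special case: bounded height}

We now prove Proposition 2. Assume that $h_n\to\infty$. In Case (I), Lemma 1(a) shows that $e$ kills $A^{var}\times A'$. The projectors $e_n$ preserve $A^{var}$ and tend to $0$ there. So $B_n$ contains $A^{var}$ for large $n$, and we view it as a subvariety of $A'\times A''$.

\subsection{Two relations of the same kind}

We use the following theorem, due to R\'emond \cite{R} for abelian varieties and to Maurin \cite{M1}, \cite{M2} for tori.

\smallskip\noindent
(H) {\it Let $J'/\QQ$ be an abelian variety or a torus. Let $C\subset J'$ be an irreducible curve lying in no translate of a proper algebraic subgroup, and let $\Gamma'\subset J'(\QQ)$ be a group of finite rank. For some $\eta>0$, the height is bounded on the points $z+y$ of $C$ such that $|y|\leq\eta(1+|z|)$, and $z$ lies in the sum of $\Gamma'$ and of some algebraic subgroup of codimension $\geq2$.}

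\stat{Lemma 4}{let $J=J'\times J''$ be an abelian variety or a torus. Let $b''\in J''(\QQ)$ lie in no proper algebraic subgroup. Let $b':X\to J'$ have image in no translate of a proper algebraic subgroup. Assume that the distance from $(b'(\xi_n),b'')$ to a connected algebraic subgroup $J_n$ of codimension $m\geq1$ tends to $0$. Then, for large $n$, $J_n$ contains the graph of some $\theta_n\in Hom(J'',J')_\Q$, and modulo torsion
$$b'(\xi_n)=\theta_nb''+z_n+y_n,\qquad z_n\in J_n\cap J',\qquad|y_n|=o(1+|\theta_nb''+z_n|).$$
If $m\geq2$, the sequence $(h_n)$ is bounded.}

\pf For any real homomorphism $\psi$ from $J''$ to $J$, we have $|\psi b''|\gg|\psi|$. If $J_n$ did not map onto $J''$, some $\psi$ of norm 1 would kill its image, and $|\psi b''|$ would be $o(1)$. So $\theta_n$ exists, and $J_n\cap J'$ has codimension $m$ in $J'$. In particular $J'\neq0$, and $b'$ is not constant.

Choose $\theta_n$ with image orthogonal to $J_n\cap J'$. Write $(b'(\xi_n),b'')$ as a point of $J_n$ plus $(y',y'')$, with $|y'|+|y''|\to0$. This gives the decomposition, with $y_n=y'-\theta_ny''$. Orthogonal projectors are bounded, so $|\theta_n|\ll|\theta_nb''|\ll|\theta_nb''+z_n|$. The estimate for $y_n$ follows. If $m\geq2$, apply (H) to the divisible hull of $Hom(J'',J')b''$. \qed

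\medskip
This settles Case (II). Indeed, take $J=Hom(\Lambda^{t},\G_m)$ and $J''=Hom(\Lambda_{00},\G_m)$, and let $J_n$ be the subtorus defined by $\Lambda_n$. Taking $J=A'\times A''$, it also settles Case (I) when ${\rm codim}\,B_n\geq2$.

\subsection{One elliptic and one toric relation}

We are left with ${\rm codim}\,B_n=1$. We may assume that the quotients $A/B_n$ are isogenous to a fixed elliptic curve $E/k$. By Lemma 4, $Lie\,B_n$ is the kernel of a linear form $\varphi_n=(\varphi'_n,\varphi''_n)\in Hom(A'\times A'',E)_\R$ with $|\varphi'_n|=1$. Since $|\varphi'_na'(\xi_n)|\asymp h_n^{1/2}$ by Lemma 1, Lemma 4 also gives
\begin{equation}\label{ab}
|\varphi'_na'(\xi_n)+\varphi''_na''|=o(h_n^{1/2}),\qquad|\varphi''_n|\asymp h_n^{1/2}.
\end{equation}
The same estimate holds for all the conjugates of $\xi_n$ over $k$.

\medskip\noindent
{\bf 3.2.1. The divisor of the toric relation}

\medskip
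The $\chi_n$ lie in the space $\Lambda^c_\R$ of characters whose hermitian form vanishes on $A^{var}$. For integral $\chi$ in this space, $L_\chi$ is a constant bundle on $A'\times A''$. Then $x_\chi$ is a rational section of $(a',a'')^*L_\chi$ on $\bar X$. Its divisor $D_\chi$ is supported on $\Sigma$, and $(\lambda_{\chi,v})_v$ is a Weil function for $D_\chi$. We extend $D_\chi$ by linearity.

Write $H^{11},H^{12},H^{22}$ for the blocks of a hermitian form on $Lie\,A'\oplus Lie\,A''$. The space $\Lambda_{0,\R}$ is defined in $\Lambda^c_\R$ by the vanishing of $H^{11}_\chi$, $H^{12}_\chi$ and $D_\chi$. Fix a complement of it, and decompose $\chi_n=\chi_n^\flat+\chi_n^0$, with $\chi_n^\flat$ in the complement and $\chi_n^0\in\Lambda_{0,\R}$.

We first claim that
\begin{equation}\label{size}
|\chi_n|\ll|\chi_n^\flat|\,h_n.
\end{equation}
The blocks $H^{11}_{\chi_n}$ and $H^{12}_{\chi_n}$ are $O(|\chi_n^\flat|)$. Each unit vector $z\in Lie\,A''$ lifts to $(y,z)\in\ker\varphi_n$ with $|y|\ll h_n^{1/2}$. As $H_{\chi_n}$ vanishes on $\ker\varphi_n$, we get $|H^{22}_{\chi_n}|\ll|\chi_n^\flat|h_n$. So $\chi_n^0$ lies within $O(|\chi_n^\flat|h_n)$ of some $\chi_n^{00}\in\Lambda_{00,\R}$. By Lemma 1(b) and (F5),
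$$|\chi_n^{00}|\ll\hat h_{\chi_n^{00}}\ll\hat h_{\chi_n}(\xi_n)+|\chi_n^\flat|h_n=o(|\chi_n|)+|\chi_n^\flat|h_n.$$
This proves (\ref{size}). We now rescale $\chi_n$ so that $|\chi_n^\flat|=1$, and assume that $\chi_n^\flat\to\chi^\flat$. By (\ref{size}),
\begin{equation}\label{tor}
\hat h_{\chi_n}(\xi_n)=o(h_n).
\end{equation}

\stat{Lemma 5}{the divisor $D_{\chi^\flat}$ is not zero.}

\pf A hermitian form which vanishes on $\ker\varphi_n$ can be written $\varphi_n\bar\psi+\psi\bar\varphi_n$ for some linear form $\psi$. For a unit vector $y\in\ker\varphi'_n$, we thus have
$$H^{11}_{\chi_n}(y,\cdot)=\psi(y)\bar\varphi'_n,\qquad H^{12}_{\chi_n}(y,\cdot)=\psi(y)\bar\varphi''_n.$$
The second form is bounded, so the first one is $O(h_n^{-1/2})$ by (\ref{ab}). In the limit, $H^{11}_{\chi^\flat}$ has rank at most 1, and is therefore semi-definite.

Assume that $D_{\chi^\flat}=0$. Its degree is the integral of $H^{11}_{\chi^\flat}$ along $a'(\bar X)$, and the tangent lines of this curve span $Lie\,A'$. So $H^{11}_{\chi^\flat}=0$.

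View $H^{12}_{\chi^\flat}$ as an element $\theta$ of $Hom(A'',Pic^0A')_\R$. The class of $D_{\chi^\flat}$ in $Pic^0(\bar X)_\R$ is now $a'^*(\theta a'')$. Since $a'^*:Pic^0A'\to Pic^0\bar X$ has finite kernel, $\theta a''=0$, and $\theta=0$ by $(*)$. So the unit vector $\chi^\flat$ lies both in $\Lambda_{0,\R}$ and in its complement, which is absurd. \qed

\medskip\noindent
{\bf 3.2.2. Almost all conjugates are close to $\Sigma$}

\medskip
Choose Weil functions $\lambda_{Q,v}\geq0$ for the points $Q\in\Sigma$. There are constants $c_v$, almost all zero, such that at any point at most one of the $\lambda_{Q,v}$ exceeds $c_v$, and
$$\lambda_{\chi_n^\flat,v}=\sum_{Q\in\Sigma}{\rm ord}_Q(D_{\chi_n^\flat})\,\lambda_{Q,v}+O(c_v).$$
Take $Q$ in the support of $D_{\chi^\flat}$. Then $|\lambda_{\chi_n^\flat,v}|\geq|{\rm ord}_Q(D_{\chi_n^\flat})|\,\lambda_{Q,v}-O(c_v)$. Summing over the places, we get $\hat h_{\chi_n^\flat}(\xi_n)\gg h_n$, hence $\hat h_{\chi_n^0}\gg h_n$ by (\ref{tor}).

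By Lemma 1(b), there is therefore a fixed place $v$ of $k$ at which the constants $|\lambda_{\chi_n^0,v}|$ are $\gg h_n$. By (\ref{tor}), the mean of $|\lambda_{\chi_n^\flat,v}+\lambda_{\chi_n^0,v}|$ over the conjugates of $\xi_n$ in $X(\C_v)$ is $o(h_n)$. So there exists $\kappa>0$ such that a proportion $1-o(1)$ of these conjugates $\xi'$ satisfy
\begin{equation}\label{close}
\lambda_{Q,v}(\xi')\geq\kappa h_n\quad\hbox{for some }Q=Q(\xi')\in\Sigma.
\end{equation}

\noindent
{\bf 3.2.3. Conclusion}

\medskip
Assume that $\varphi'_n\to\varphi'$, and fix a small $\eta>0$. By Dirichlet's approximation theorem, there are an integer $N\geq1$ and a non-zero $f\in Hom(A',E)$ with $|f-N\varphi'|\leq\eta$. The morphism $P=f\circ a':\bar X\to E$ is not constant. For any two conjugates $\xi',\xi''$ of $\xi_n$, the term $\varphi''_na''$ of (\ref{ab}) cancels in the difference, and
$$\hat h(P(\xi')-P(\xi''))\leq(C\eta^2+o(1))\,h_n,$$
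with $C$ independent of $\eta$. Put $d_n=[k(\xi_n):k]$, and let $\lambda_{0,v}\geq0$ be a Weil function for the origin of $E$.

\smallskip
Suppose that $d_n\to\infty$. The pairs with $P(\xi')\neq P(\xi'')$ form a Galois stable set, of proportion at least $1-\deg P/d_n$. On each of its orbits, the mean of $\lambda_{0,v}(P(\xi')-P(\xi''))$ is bounded by a multiple of the height plus a constant, hence by $(C'\eta^2+o(1))h_n$. On the other hand, a proportion at least $1/|\Sigma|-o(1)$ of the pairs satisfy (\ref{close}) with the same $Q$. For these pairs, $\lambda_{0,v}(P(\xi')-P(\xi''))\geq\kappa h_n-O(1)$. So $\kappa/|\Sigma|\leq C'\eta^2$, which is false for small $\eta$.

\smallskip
Suppose that $d_n$ is bounded. For large $n$, all the conjugates then satisfy (\ref{close}). Summing over them, we get a point
$$R_n=\sum_{\xi'}\big(P(\xi')-P(Q(\xi'))\big)\in E(k).$$
By (\ref{ab}), $|R_n+Nd_n\varphi''_na''|\leq(C''\eta+o(1))\,d_nh_n^{1/2}$. For small $\eta$, this gives $\hat h(R_n)\asymp h_n$. But $\lambda_{0,v}(R_n)\geq\kappa h_n-O(1)$. This contradicts Siegel's theorem (\cite{S2}, IX.3.1), which says that $\lambda_{0,v}(R)/\hat h(R)\to0$ as $\hat h(R)\to\infty$ in $E(k)$.

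Proposition 2 is proved, and with it Theorem 2. \qed

\section{Proof of Theorem 1}

\subsection{From sections to relations}

Put $s_0=s$, and let $s_1,\dots,s_m$ generate $\Gamma$. After a finite cover, the data $(A,q,s_0,\dots,s_m)$ define a morphism from $X$ to a fibered power of the universal Poincar\'e torsor. This is a mixed Shimura variety (cf. \cite{BE}). Let $S$ be the smallest special subvariety containing the image.

Applying $[N]$ multiplies $q$ and the $s_j$ by $N$. This amounts to an isogeny of $G$, and does not affect the theorem. By (F3), we may thus assume that $S$ is, up to a finite cover, a torsor over an abelian subscheme ${\cal A}$ of $A^{m+1}\times\hat A$, whose lattice $\Lambda$ is a quotient of $\Z^{m+1}$. We apply \S 2 to $X\to S$, with $\cal A$ in the role of $A$.

For $c=(1,c_1,\dots,c_m)\in\R^{m+1}$, the combination $s_c=\sum c_js_j$ defines $p_c\in Hom({\cal A},A)_\R$ and $\chi_c\in\Lambda_\R$. Both are affine functions of $c$, defined over $\Q$. We still write $q$ for the projection ${\cal A}\to\hat A$. Then $L_{\chi_c}=(p_c,q)^*{\cal P}$, and for rational $c$,
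$$\hat h(s_c(\xi))=|p_ca(\xi)|^2+\hat h_{\chi_c}(\xi).$$

If $p_c=0$ for some real $c$, this holds for a rational $c$. A multiple of $s_c$ then lies in $\G_m$, and we are done.

\smallskip
If $\chi_c=0$ for some real $c$, this too holds for a rational $c$. Clear denominators and put $p=p_c$. Then $(p,q)^*{\cal P}$ is trivial on $\cal A$, so $\hat pq+\hat qp=0$, and $s_c$ is given by the rigidified trivialization. Choose $\iota\in Hom(\hat A,{\cal A})_\Q$ with $q\iota q=q$, and put $\delta=\hat\iota\hat qp\iota$. Then $\hat\delta=-\delta$, and
$$\hat q\delta q=\hat qp\iota q=-\hat pq\iota q=-\hat pq=\hat qp.$$
So $p-\delta q$ maps into the identity component $A^\flat$ of $\ker\hat q$. The bundle $\cal P$ is trivial on $A^\flat\times q({\cal A})$, and its rigidified trivialization splits $G$ over $A^\flat$. By uniqueness of such trivializations, a multiple of $s_c-s_\delta$ lies in the image of this splitting. A multiple of $s_\delta$ lies in $\Gamma$, so we are done again.

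\smallskip
Otherwise, $|p_c|$ and $|\chi_c|$ are bounded from below, since $p_c$ and $\chi_c$ run through affine subspaces which miss the origin. The hypothesis gives distinct points $\xi_n$ and rational vectors $c(n)$ with $\hat h(s_{c(n)}(\xi_n))\to0$. We show that this is impossible.

If $A$ is an elliptic scheme, $p_c$ is a similitude on the orthogonal complement of $B=(\ker p_c)^0$. The distance from $a(\xi)$ to $B$ is therefore $\ll|p_ca(\xi)|/|p_c|$. Together with a multiple of $\chi_c$, the subscheme $B$ forms a relation of codimension 2. The points $\xi_n$ then contradict Theorem 2.

If $A$ has no isotrivial factor, neither has $\cal A$, and $\Lambda_0=\Lambda_{00}$. Let $\varphi$ and $\chi$ be limits of $p_{c(n)}/|p_{c(n)}|$ and $\chi_{c(n)}/|\chi_{c(n)}|$. By Lemma 1(a), $(h_n)$ is bounded. So $|\varphi a(\xi_n)|\to0$ and $\hat h_\chi(\xi_n)\to0$. Proposition 1 gives $\chi\in\Lambda_{00,\R}$, which contradicts Lemma 1(b).

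\subsection{The CM fibers}

It remains to adjoin all the Ribet points when $A$ is an elliptic scheme. This enlarges $\Gamma_\xi$ only if $A$ is not isotrivial, $q$ is not torsion, and $A_\xi$ has complex multiplications. So we assume that these conditions hold at all the $\xi_n$. As the $\lambda_v$ vanish on Ribet points, we still have $\hat h_{\chi_{c(n)}}(\xi_n)\to0$ for suitable $c(n)$.

As before, we may assume that $p_c\neq0$ for all real $c$. Since $End(A)=\Z$, the form $H_{\chi_c}$ is the symmetric product of the two non-zero vectors $p_c$ and $q$ of $Hom({\cal A},A)_\R$. It is therefore non-zero, and the $\chi_c$ stay at a positive distance from $\Lambda_{0,\R}=\Lambda_{00,\R}$. Dividing $\chi_{c(n)}$ by its distance to this space, we find real numbers $\ell_n$ and vectors $\chi_n^\flat\to\chi^\flat\notin\Lambda_{0,\R}$ such that
$$\int|\lambda_{\chi_n^\flat}-\ell_n|\,d\mu_n\to0.$$

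By the theorem of Duke \cite{Du}, extended to all discriminants in \cite{CU}, the conjugates over $\Q$ of the invariants $j(A_{\xi_n})$ equidistribute for the hyperbolic measure. The conjugates over $k$ form a proportion at least $1/[k:\Q]$ of them. So any limit $\mu$ of the $\mu_n$ on $\bar X(\C)$ is an absolutely continuous probability measure. It gives no mass to $\Sigma$, so $(\ell_n)$ is bounded. Then $\mu$ is carried by a level set of $\lambda_{\chi^\flat}$. This contradicts Lemma 2, and Theorem 1 is proved. \qed

\subsection{Further comments}

\noindent
{\bf Remark 1} (on the hypothesis on $A$): let $E/k$ be an elliptic curve without complex multiplications, with independent points $P_0,P_1\in E(k)$. Take $X=E$, $A=E^2\times X$ and $q(\xi)=(\xi,P_1)$. Then $G$ has no non-zero abelian subvariety, and its basic Ribet sections are the multiples of a section $s^R$ above $(P_1,-\xi)$. The restriction of $G$ to $0\times E$ is constant. Let $s$ and $s_1$ be $k$-points of it above $P_0$ and $P_1$.

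Choose a finite set of places, containing the archimedean ones, outside which $\lambda_v(s)=\lambda_v(s_1)=0$. Let $\Gamma$ be generated by $s^R$, $s_1$ and the units for this set. The set $\mathbf\Xi_0$ is empty, and no $ns-\gamma$ lies in $\G_m$.

Let $c\in\R$ be such that $P_0-cP_1$ is orthogonal to $P_1$. Then $\sum_vn_v(\lambda_v(s)-c\lambda_v(s_1))=0$. By the unit theorem, there are rational numbers $c_n\to c$ and roots $u_n$ of units such that the relative height of $s-c_ns_1-u_n$ tends to $0$. Take $\xi_n=-n(P_0-c_nP_1)$. The value of $s-c_ns_1-u_n-s^R/n$ at $\xi_n$ projects to $(-P_1/n,0)$ modulo torsion, so its height tends to $0$. Thus every $\mathbf\Xi_\epsilon$ with $\epsilon>0$ is infinite.

\medskip\noindent
{\bf Remark 2} (one place is enough): in the setting of \cite{BS}, let $p$ be the projection of $s$, and let $\delta\neq0$ be a purely imaginary complex multiplication. Assume that $p$ and $q$ are independent over the endomorphism ring, modulo constants. Let $\xi$ run through the points where $p(\xi)$ and $\delta q(\xi)$ are linearly dependent over $\Z$. By Lemma 1, Proposition 1 and Lemma 2, the proportion of complex conjugates of $\xi$ at which $s$ lies in the maximal compact subgroup of its fiber tends to $0$. At a Ribet value, this proportion is 1. Compare Remark 2 of \cite{BS}.

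\section{Small points in any dimension}

We now prove Theorem 3.

\subsection{A minimal counterexample}

Replace $S$ by a quotient of least dimension in which the image of $W$ still violates the conjecture. Put $t=\dim T$ and $g=\dim A/S_0$, and assume for a contradiction that $t\geq1$. Quotient maps send small points to small points, so
\begin{equation}\label{min}
\dim\pi(W)\geq r(S')\quad\hbox{for every quotient }\pi:S\to S'\hbox{ with }\dim S'<\dim S.
\end{equation}
Let $\chi_1,\dots,\chi_t$ be a basis of $\Lambda$, and put $u_i=\chi_i(u)$ and $\lambda_i=\lambda_{\chi_i}$. Let $S_j$ be the quotient of $S$ obtained by omitting $\chi_j$. By (\ref{min}), $d:=\dim W=g+t-1$. We have $d\geq1$, since a point of height $0$ lies on a proper special subvariety.

We replace $W$ by its smooth locus, and use the coordinates of (F1) on local lifts. Call $y\in W(\C)$ {\it very general} if it is Hodge generic and if, for every quotient $\pi$, the fiber of $\pi_{|W}$ has dimension $d-\dim\pi(W)$ at $y$. The other points lie in a countable union of proper subvarieties.

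\stat{Lemma 6}{let $Y\subset W(\C)$ be an irreducible complex analytic germ of dimension $e\geq1$ at a very general point. Assume that $w$ is constant on $Y$, as well as $\chi(u)$ for all $\chi$ in a subspace of $\Lambda_\R$ of dimension $l$. Then $e\leq t-l-1$.}

\pf By (F2), the weakly special closure $F$ of $Y$ is a component of a fiber of a quotient $\pi:S\to S'$, with $\dim S'<\dim S$. Put $f_0=\dim S_0-\dim S'_0$, so that $\dim F=f_0+r(S)-r(S')$. By (\ref{min}), $\dim Y^{Zar}\leq d-r(S')$.

The lift $\tilde Y$ lies in the product of an affine subspace of $U(\C)$ of dimension $t-l$, a point of $V(\R)$, and a fiber of ${\cal D}_0\to{\cal D}'_0$. This set is complex analytic and semi-algebraic, so $\dim\tilde Y^{Zar}\leq f_0+t-l$. Now (F4) gives $e\leq t-l+d-r(S)=t-l-1$. \qed

\medskip
Consider the Betti maps $\beta_j=(w,(u_i)_{i\neq j})$, from local lifts of $W(\C)$ to $V(\R)\times\C^{t-1}$. Both sides have real dimension $2d$, and the fibers are complex analytic. By Lemma 6, a very general point is isolated in its fiber. So $\beta_j$ is a local diffeomorphism on a dense open set, whose points we call {\it $j$-regular}.

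\subsection{The limit measure}

Let $M_j$ be the polarization of $\bar S_j$ given by (F5), and let $\omega$ be the curvature of $L$. The curvature current of the canonical metric of $M_j$ on $S_j$ is $\omega+\sum_{i\neq j}dd^c|\lambda_i|$. Let $\nu_j$ be the $d$-th power of its pull-back to $W(\C)$. As the potentials are continuous, $\nu_j$ gives no mass to proper subvarieties \cite{BT}.

\stat{Lemma 7}{near a $j$-regular point, $\nu_j$ is a fixed positive multiple of the pull-back by $\beta_j$ of the Lebesgue measure of the subspace $V(\R)\times\R^{t-1}$.}

\pf Approximate the absolute value uniformly by smooth convex functions $\rho$ which agree with it outside smaller and smaller neighbourhoods of $0$. Put $\omega_i=dd^c\lambda_i$. By \cite{BT}, $\nu_j$ is the limit of the $d$-th powers of the semi-positive forms
$$\omega+\sum_{i\neq j}\rho'(\lambda_i)\,\omega_i+\sum_{i\neq j}\rho''(\lambda_i)\,d\lambda_i\wedge d^c\lambda_i.$$
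The forms $\omega$ and $\omega_i$ involve only $dw$, so any product of $g+1$ of them vanishes. Moreover $(\omega+\sum y_i\omega_i)^g=Q(y)\,\omega^g$, where the polynomial $Q$ is positive on $[-1,1]^{t-1}$. By (F1), $d^c\lambda_i$ is a constant multiple of $d\,{\rm Re}\,u_i$ modulo $dw$. Up to a constant, the $d$-th power is therefore
$$Q(\rho'(\lambda))\ \omega^g\wedge\bigwedge_{i\neq j}\rho''(\lambda_i)\,d\lambda_i\wedge d\,{\rm Re}\,u_i.$$
In the coordinates $\beta_j$, this tends to the stated measure, with the factor $\int_{[-1,1]^{t-1}}Q$. \qed

\medskip
We use two results of Yuan and Zhang (\cite{YZ}, \S\S 5.4, 6.1, 6.2). First, the mass of $\nu_j$ is the limit of $4^{-nd}$ times the $M_j$-degree of the push-forward of $W$ to $S_j$ under $[2^n]$, computed in a fixed projective model. Second, if this mass is positive, the Galois orbits of any generic sequence of $W(\QQ)$ whose canonical $M_j$-height tends to $0$ equidistribute for the normalization of $\nu_j$.

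Let us check that the mass is positive. Take a compactification of $A$ to which $L$ and the $L_{\chi_i}$ extend, and form the product of the $\mathbb P^1$-bundles over it. The connected group $T$ acts on this model, so it preserves degrees. Since $[2](zx)=z^4[2](x)$ for $z\in T$, the mass is the same for $W$ and for $zW$. The image of the $j$-regular points under $\beta_j$ is open. So for a suitable $z\in T(\QQ)$, the variety $zW$ has a $j$-regular point where ${\rm Im}\,u_i=0$ for all $i\neq j$. By Lemma 7, the mass is positive.

By hypothesis, $W$ has a generic sequence along which $\hat h\to0$. So all the $\nu_j$ are proportional to the limit $\mu$ of its Galois orbits. Since each $\hat h_{\chi_i}$ tends to $0$, the measure $\mu$ is supported on $\{{\rm Im}\,u=0\}$. Also, $\mu$-almost every point is very general.

\subsection{Conclusion}

Let $y_0$ be a very general point of the support of $\mu$. It is isolated in its fiber under $\beta_t$. So $\beta_t$ induces a proper map from a small neighbourhood of $y_0$ to a product of balls $\Omega_1\times\Omega_2\subset V(\R)\times\C^{t-1}$ centered at $\beta_t(y_0)$. Its fibers are compact complex analytic sets, hence finite. Its Jacobian is proportional to $\omega^g\wedge\bigwedge_{i<t}d\lambda_i\wedge d^c\lambda_i$, so has constant sign. Its degree is therefore non-zero, and it is surjective.

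Choose a regular value of $w$ in $\Omega_1$. The corresponding fiber of $w$ is a complex manifold, which maps holomorphically, properly and finitely onto $\Omega_2$. The critical values form a proper analytic subset, which cannot contain $\Omega_2\cap\R^{t-1}$. We thus find a $t$-regular point on the set ${\cal M}=\{{\rm Im}\,u_1=\dots={\rm Im}\,u_{t-1}=0\}$, and we now work near this point.

Here $\cal M$ is a real analytic manifold with coordinates $(w,u_1,\dots,u_{t-1})$. By Lemma 7, $\mu$ is a multiple of its Lebesgue measure. In particular ${\rm Im}\,u_t=0$ on $\cal M$.

\smallskip
If $t=1$, then $\cal M$ is open in $W(\C)$, and $\lambda_1$ vanishes on it. So does $\omega_1$. As $w$ is a system of coordinates, $L_{\chi_1}$ has zero Chern class and is torsion. A power of $x_{\chi_1}$ is then a function of modulus 1 on $\cal M$, hence a constant on $W$. This constant has height $0$, so it is a root of unity. This contradicts the Hodge genericity of $W$.

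\smallskip
If $t\geq2$, let $j<t$. At a point of $\cal M$ where $\partial u_t/\partial u_j\neq0$, the map $\beta_j$ is a local diffeomorphism, because $u_t$ is holomorphic on the fibers of $w$. Comparing $\nu_j$ with $\nu_t$ by Lemma 7, we see that $|\partial u_t/\partial u_j|$ is constant on $\cal M$ near such a point. By analyticity, $\partial u_t/\partial u_j$ is in all cases a real constant $\alpha_j$ on $\cal M$.

On each nearby fiber of $w$, the holomorphic function $u_t-\sum_{j<t}\alpha_ju_j$ is thus constant along a maximal totally real submanifold, hence constant. Take such a fiber through a very general point of $\cal M$. It has dimension $e=t-1\geq1$, whereas Lemma 6 with $l=1$ gives $e\leq t-2$. This contradiction proves Theorem 3. \qed

\bigskip\noindent
{\it AMS Classification}: 11G50, 11G18, 14G40, 14K15.

\medskip\noindent
{\it Key words}: semi-abelian schemes, Ribet sections, heights, equidistribution, Bogomolov conjecture, Zilber-Pink conjecture.

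\end{document}
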